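\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Admissible Loss Estimators for a Normal Mean: an Integral Test and
an Explicit Improvement of the Unbiased Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be normal in $\R^n$ with mean $\theta$ and identity covariance.
Johnstone showed in 1988 that the unbiased estimator of the loss
$|X-\theta|^2$ is inadmissible exactly when $n\ge5$. For every such $n$ we
give an explicit admissible estimator which dominates it. We also prove a
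counterpart of Brown's integral test. If $n\ge3$, $\gamma$ is bounded,
$\gamma=O(|x|^{-2})$, and $\liminf|x|^2\gamma>-(n-2)^2/4$, then $n+\gamma$ is
admissible if and only if it is generalized Bayes with a marginal $m$ such that
\[
\int_{|x|>1}\frac{|x|^{4-2n}}{m(x)}\,dx=\infty .
\]
The test requires no symmetry and extends to the loss of shrinkage estimators,
where it decides when Stein's unbiased risk estimate is admissible. Domination
is expressed by a Gaussian average of the inequality
$-\Delta g+\gamma g\ge g^2$. We show by example that without the decay of
$\gamma$ the averaged inequality can have nonzero solutions when the pointwise
one has none.
\end{abstract}

\section{Introduction}\label{sec1}
Let $X$ have density $\phi(x-\theta)$, where $\phi$ is the standard normal
density on $\R^n$. By a \emph{prior} we mean a nonzero, possibly infinite,
Borel measure $\pi$ on $\R^n$ whose \emph{marginal} $m=\phi*\pi$ is finite
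everywhere. For the estimation of $\theta$ under squared error, Brown \cite{B71}
obtained the following description of the admissible rules.

\begin{thm}[Brown \cite{B71}]\label{thmB}
Every admissible estimator of $\theta$ equals $x+\nabla m/m$ for some marginal
$m$. If $m$ is radial and $\nabla m/m$ is bounded, then this estimator is
admissible if and only if $\int_{|x|>1}|x|^{2-2n}m(x)^{-1}\,dx=\infty$.
\end{thm}

In the same year Strawderman \cite{Str} found explicit admissible estimators
which dominate $X$.

Suppose now that one reports $X$ and wishes to estimate the loss
$L=|X-\theta|^2$ actually incurred. A \emph{loss estimator} is a Borel function
$\delta$ whose risk
\[
\risk(\theta,\delta)=E_\theta(\delta(X)-L)^2
\]
is finite for all $\theta$. Functions equal almost everywhere are identified.
We say that $\delta'$ \emph{dominates} $\delta$ if
$\risk(\cdot,\delta')\le\risk(\cdot,\delta)$ with strict inequality somewhere,
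and that $\delta$ is \emph{admissible} if nothing dominates it. The unbiased
loss estimator is the constant $n$.

\begin{thm}[Johnstone \cite{J}]\label{thmJ}
The loss estimator $n$ is admissible if $n\le4$. If $n\ge5$ it is dominated by
$n-2(n-4)|x|^{-2}$.
\end{thm}

The improvement in Theorem \ref{thmJ} takes negative values, so it is itself
inadmissible. Thus Theorem \ref{thmJ} leaves open the two questions which Brown
and Strawderman answered for point estimation. Which loss estimators are
admissible? What is an explicit admissible replacement for $n$? Sufficient
conditions for admissibility were given by Lele \cite{L}, and sufficient
conditions for inadmissibility by Fourdrinier and Strawderman \cite{FS}. The
question of a best correction to the unbiased estimator is raised in the survey
\cite[Section 2.1]{FW}. To our knowledge, neither a necessary and sufficient
integral test nor an explicit admissible improvement has been available.

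In this paper we answer the first question for corrections of the same order as
Johnstone's, under one lower bound, and the second question in every dimension.

The \emph{generalized Bayes} loss estimator $\delta_\pi$ is the posterior mean
of $L$, namely $\delta_\pi=n+\Delta m/m$. Write $\delta=n+\gamma$. By Stein's
identity, $\delta-2g$ is at least as good as $\delta$ if
\begin{equation}\label{ineq}
-\Delta g+\gamma g\ge g^2\quad\text{in }\R^n.
\end{equation}
Solutions will be taken in the class $\mathcal G$ of functions $g$ with locally
Lipschitz gradient such that $g$, $\nabla g$, and $\Delta g$ are polynomially
bounded. Put $\rho(x)=(1+|x|^2)^{1/2}$.

\begin{thm}\label{thm1}
Let $n\ge3$ and $\delta=n+\gamma$, where
\begin{equation}\label{decay}
|\gamma|\le C\rho^{-2}
\end{equation}
and
\begin{equation}\label{hardy}
\liminf_{|x|\to\infty}|x|^2\gamma(x)>-\frac{(n-2)^2}{4}.
\end{equation}
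Then the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\delta$ is admissible.
\item $\delta$ is generalized Bayes and \eqref{ineq} has no nonzero solution in
$\mathcal G$.
\item $\delta=\delta_\pi$ for a prior whose marginal satisfies
\begin{equation}\label{test}
\int_{|x|>1}\frac{|x|^{4-2n}}{m(x)}\,dx=\infty.
\end{equation}
\end{enumerate}
The implications {\rm(iii)}$\Rightarrow${\rm(i)}$\Rightarrow${\rm(ii)} hold
without \eqref{hardy}.
\end{thm}

\begin{rem}
The prior need not be symmetric or have a density. Taking $m=1$ recovers the
cutoff between $n=4$ and $n=5$. The borderline marginal $|x|^{2-n}$ of Theorem
\ref{thmB} is replaced in \eqref{test} by $|x|^{4-n}$.
\end{rem}

\begin{rem}
The inequality in \eqref{hardy} must be strict. Let $n=6$ and
$m(x)=\int_0^1(\log\kappa)^2e^{-\kappa|x|^2/2}\,d\kappa$. As $r=|x|\to\infty$,
\[
m\sim 8r^{-2}(\log r)^2,\qquad \frac{rm'}{m}=-2+O\Big(\frac1{\log r}\Big),
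\qquad r^2\gamma\to-4,
\]
so \eqref{test} fails. Let $\psi=m\,\zeta(T^{-1}\log r)^4$, where $\zeta$ is
smooth, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$. Then
$-\Delta\psi+\gamma\psi$ is supported in $e^T\le r\le e^{2T}$ and is bounded in
modulus by $CT^{-2}r^{-2}(m\psi)^{1/2}$. Testing \eqref{ineq} with $\psi$ gives
$\int g^2\psi\le C/T$, and so (ii) holds. When both \eqref{hardy} and
\eqref{test} fail, we do not decide admissibility.
\end{rem}

Our answer to the second question is as follows.

\begin{thm}\label{thm2}
Let $n\ge5$ and
\begin{equation}\label{marg}
m(x)=\int_0^1\kappa^{\frac n2-3}e^{-\kappa(A+|x|^2/2)}\,d\kappa,\qquad
A=\begin{cases}40&\text{if }5\le n\le11,\\ 0&\text{if }n\ge12.\end{cases}
\end{equation}
Then $\delta^*=n+\Delta m/m$ is a positive, generalized Bayes, admissible loss
estimator, and $\risk(\theta,\delta^*)<\risk(\theta,n)$ for all $\theta$.
\end{thm}

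\begin{rem}
The prior is a scale mixture of normal laws, as in \cite{Str}. For $A=0$ its
density is proportional to $|\theta|^{4-n}+(n-4)|\theta|^{2-n}$. In all cases
$\delta^*-n\sim-2(n-4)|x|^{-2}$ at infinity, which is Johnstone's correction.
\end{rem}

The usual way to prove that $n-2g$ dominates $n$ is to check that
$-\Delta g\ge g^2$. In high dimensions no radial admissible estimator can be
found in this way.

\begin{cor}\label{cor1}
If $n\ge16$ and $g$ is a radial $C^2$ solution of $-\Delta g\ge g^2$ in $\R^n$,
then $n-2g$ is inadmissible.
\end{cor}

\begin{proof}
By Lemma \ref{lem7}, $\gamma=-2g$ satisfies
$0\ge|x|^2\gamma\ge-4(n-4)>-(n-2)^2/4$ in all of $\R^n$. Hence Theorem
\ref{thm1} applies. If $\gamma=\Delta m/m$, then $m\ge c\rho^{1-n/2}$ by Lemma
\ref{lem4}, and \eqref{test} fails.
\end{proof}

The dimensions $n\ge16$ are those in which the exponent $2$ is at least the
Joseph--Lundgren exponent \cite{JL}.

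The equivalence of (i) and (ii) is an instance of Brown's heuristic \cite{B79}
that the admissibility of a generalized Bayes rule is decided by a differential
inequality. The next theorem shows that this principle and the integral test
both fail if $\gamma$ is only bounded.

\begin{thm}\label{thm3}
Let $n=3$ or $4$ and let $\pi$ be counting measure on $\mathbb Z^n$. Then
$\delta_\pi=n+\gamma$ is bounded, \eqref{test} holds, and \eqref{ineq} has no
nonzero solution in $\mathcal G$. Nevertheless $\delta_\pi$ is inadmissible.
\end{thm}

The difficulty in all of these results is that domination is equivalent to the
convolution of \eqref{ineq} with $\phi$, and no maximum principle is available
for the convolved inequality. To rule out its solutions we use Blyth's method
\cite{Bl,BH}. The important step is an interpolation, in Lemma \ref{lem3},
which turns \eqref{decay} into decay of a posterior covariance. The cost of a
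cutoff is then of fourth order instead of second order. In the other direction,
the spherical means of $m$ obey a dichotomy which lets us solve
$-\Delta g+\gamma g=G^2$ with $|g|\le CG$, where $G=\rho^{2-n}/m$. A small
multiple of $g$ solves \eqref{ineq}; compare \cite{KV}. For Theorem \ref{thm2}
with $n\ge12$ we subtract from $-\Delta g-g^2$ a function all of whose Gaussian
averages are nonnegative, and show that the remainder is positive. Theorem
\ref{thm3} uses periodic correctors, as in homogenization \cite{BLP}.

Theorem \ref{thm1} is the case $M\equiv1$ of a result on shrinkage estimators
$X+h(X)$. Assume that $M>0$, that $h=\nabla M/M$ is locally Lipschitz, and that
\begin{equation}\label{shrink}
|h|\le C\rho^{-1},\qquad|Dh|\le C\rho^{-2}.
\end{equation}
This includes the positive-part James--Stein estimator and the generalized
Bayes estimator for Stein's harmonic prior. The loss is now
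$L=|X+h(X)-\theta|^2$, and $\risk$ and $\delta_\pi$ are defined with this $L$.
Stein's unbiased risk estimate \cite{S} is $S=n+2\dv h+|h|^2$, and \eqref{ineq}
becomes
\begin{equation}\label{ineqH}
Hg:=-\Delta g-2h\cdot\nabla g+(\delta-S)g\ge g^2.
\end{equation}

\begin{thm}\label{thm4}
Let $n\ge3$ and assume \eqref{shrink}. Then Theorem \ref{thm1} holds for
estimators $\delta=n+\dv h+\gamma$ of $|X+h(X)-\theta|^2$, with \eqref{ineqH}
in place of \eqref{ineq}.
\end{thm}

\begin{rem}
If $M$ is a marginal, the posterior loss of its generalized Bayes point
estimator has $\gamma=0$. It is therefore admissible if and only if
\eqref{test} holds with $m=M$. Its inadmissibility when
$M\ge c\rho^{4-n+\vp}$ was obtained in \cite{FS}; see
\cite[Section 2.3]{FW}.
\end{rem}

\begin{cor}\label{cor2}
Let $n\ge3$, assume \eqref{shrink}, and suppose $\gamma=\Delta M/M$ satisfies
\eqref{hardy}. Then $S$ is admissible if and only if $M^2$ is a marginal and
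\eqref{test} holds with $m=M^2$.
\end{cor}

\begin{proof}
We have $S=n+\dv h+\Delta M/M$. By \eqref{bayes} below, $S=\delta_\pi$ if and
only if $v=m/M^2$ solves $\Delta v+2h\cdot\nabla v=0$. In that case the Harnack
inequality on the spheres $|x|=R$, whose constant is independent of $R$, and the
maximum principle give
$\sup_{B_R}(v-\inf v)\le C\inf_{B_R}(v-\inf v)\to0$. So $v$ is constant. Now
apply Theorem \ref{thm4}.
\end{proof}

\begin{rem}
Let $M=\int_0^\lambda\kappa^{n/2-2}e^{-\kappa|x|^2/2}\,d\kappa$ with
$0<\lambda\le1$; the harmonic prior is $\lambda=1$. Here
$\Delta M=-2\lambda^{n/2}e^{-\lambda|x|^2/2}$, and $X+h(X)$ is minimax
\cite{S} and admissible. Its unbiased risk estimate is admissible exactly when
$\lambda\le1/2$. Indeed $e^{-\kappa|x|^2/2}$ is a marginal for $\kappa\le1$,
while the entire extension of any marginal satisfies
$|m(iy)|\le m(0)e^{|y|^2/2}$.
\end{rem}

Other improved loss estimators, some of them positive or generalized Bayes, were
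constructed by Lu and Berger \cite{LB} and Maruyama \cite{Mar}. The dimension
cutoff for the inequality $-\Delta g\ge g^2$ was studied by Blanchard and
Fourdrinier \cite{BF}. For applications to model selection see \cite{FW,Mat}.

\section{Preliminary results}\label{sec2}
In this section and the next, $n\ge3$ and \eqref{shrink} holds. We write
$f\asymp g$ if $f/g$ lies between two positive constants. Let
$\Omega_0=B_2$ and $\Omega_j=\{2^j\le|x|<2^{j+1}\}$ for $j\ge1$. Given a prior,
$E^x$ and $\Cov^x$ denote posterior expectation and covariance given $X=x$, and
$\mu=m/M$. Since $E^x(\theta-x)=\nabla m/m$ and
$E^x|\theta-x|^2=n+\Delta m/m$,
\begin{equation}\label{bayes}
\delta_\pi=E^xL=n+\frac{\Delta m}{m}-2h\cdot\frac{\nabla m}{m}+|h|^2
=n+\dv h+\frac{\Delta\mu}{\mu}.
\end{equation}

The first lemma is the usual risk identity \cite{J,FW}.

\begin{lem}\label{lem1}
If $\delta$ and $\delta-2g$ are loss estimators, then
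\[
\risk(\theta,\delta)-\risk(\theta,\delta-2g)=4E_\theta[g(\delta-L)-g^2].
\]
If $g\in\mathcal G$, then $E_\theta[g(\delta-L)]=E_\theta Hg$.
\end{lem}

\begin{proof}
The first formula comes from expanding the square. The second follows from
$E_\theta[g|X-\theta|^2]=E_\theta[ng+\Delta g]$ and
$E_\theta[g\,h\cdot(X-\theta)]=E_\theta\dv(gh)$, both obtained by integration
by parts.
\end{proof}

The next lemma adapts the complete class argument of \cite{B71}.

\begin{lem}\label{lem2}
Every admissible loss estimator $\delta$ is generalized Bayes.
\end{lem}

\begin{proof}
Let $\{\theta_i\}$ be dense in $\R^n$. On
$L^2(\sum_{i\le N}\phi(x-\theta_i)\,dx)$ the functional
\[
d\mapsto\max_{i\le N}\,[\risk(\theta_i,d)-\risk(\theta_i,\delta)]
\]
is convex, continuous, and coercive. Let $\delta_N$ be a minimizer. Comparing
with $d=\delta$ we get
\begin{equation}\label{cc}
\risk(\theta_i,\delta_N)\le\risk(\theta_i,\delta)\quad\text{for }i\le N.
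\end{equation}
Some convex combination of the gradients of the $\risk(\theta_i,\cdot)$ vanishes
at $\delta_N$. This says that $\delta_N=\delta_{\pi_N}$ for a finitely supported
prior $\pi_N$. Normalize its marginal by $m_N(0)=1$.

By Jensen's inequality $|\nabla\log m_N-h|^2\le\delta_N$, and by \eqref{cc}
$\delta_N$ is bounded in $L^2_{loc}$. So the convex functions
\[
\psi_N(x)=\log m_N(x)+\tfrac12|x|^2=\log\int e^{x\cdot\theta}\,d\nu_N(\theta),
\qquad\nu_N=\phi\,\pi_N,
\]
have gradients bounded in $L^1_{loc}$. By Poincar\'e's inequality, convexity,
and $\psi_N(0)=0$, they are locally uniformly bounded. Hence a subsequence of
the probability measures $\nu_N$ converges weakly to a probability measure
$\nu$, and the integrals of $Q(\theta)e^{x\cdot\theta}$ converge for every $x$
and every polynomial $Q$. Thus $\pi=\nu/\phi$ is a prior and
$\delta_N\to\delta_\pi$ pointwise.

By \eqref{cc} and Fatou's lemma,
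$\risk(\theta_i,\delta_\pi)\le\risk(\theta_i,\delta)$ for all $i$. As functions
of $\theta$, the left side is lower semicontinuous and the right side is
continuous, so the inequality holds everywhere. If $\delta_\pi\ne\delta$, then
$(\delta+\delta_\pi)/2$ dominates $\delta$ by strict convexity.
\end{proof}

In Lemmas \ref{lem3}--\ref{lem5} we assume that $m$ is a marginal and that
$\gamma=\Delta\mu/\mu$ satisfies \eqref{decay}.

\begin{lem}\label{lem3}
For all $x\in\R^n$ and $p\ge1$,
\begin{gather}
|\nabla\log\mu|+|\nabla\log m|\le C\rho^{-1},\label{grad}\\
E^x|\theta-x|^p\le C_p,\label{mom}\\
|\Cov^x(L,\theta)|\le C\rho(x)^{-1}.\label{cov}
\end{gather}
\end{lem}

\begin{proof}
Rescale the equation $\Delta\mu=\gamma\mu$ from the ball $B_{\rho(x)/2}(x)$ to
the unit ball. Theorem \ref{thmA} gives $|\nabla\mu|\le C\mu/\rho$, and with
\eqref{shrink} this proves \eqref{grad}. It follows that
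\[
E^xe^{y\cdot(\theta-x)}=e^{|y|^2/2}\,\frac{m(x+y)}{m(x)}\le C
\quad\text{for }|y|\le1,
\]
which implies \eqref{mom}.

Let $\beta=\Delta m/m$. By \eqref{bayes}, \eqref{decay}, \eqref{shrink}, and
\eqref{grad}, $|\beta|\le C\rho^{-2}$. Each quotient $D^\alpha m/m$ is the
posterior mean of a polynomial in $\theta-x$, so $D^2\beta$ is bounded by
\eqref{mom}. Taylor's formula with step $1/\rho(x)$ now gives
\[
|\nabla\beta(x)|\le2\rho(x)\sup_{B_1(x)}|\beta|+C\rho(x)^{-1}
\le C\rho(x)^{-1}.
\]
Differentiating $n+\beta=E^x|\theta-x|^2$ yields
\[
\Cov^x(|\theta-x|^2,\theta)=\nabla\beta+2\nabla\log m=O(\rho^{-1}).
\]
Since $L=|\theta-x|^2-2h\cdot(\theta-x)+|h|^2$, we obtain \eqref{cov}.
\end{proof}

By \eqref{grad} and \eqref{shrink}, each of $m$, $\mu$, and $M$ varies by at
most a fixed factor on $\Omega_j\cup\Omega_{j+1}$. In particular these functions
and their reciprocals are polynomially bounded. Set
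\[
V_j=2^{(n-2)j}\mu(2^je_1)^2,\qquad w_j=2^{(n-4)j}m(2^je_1).
\]
Then $w_{j+1}\asymp w_j$ and
\begin{equation}\label{w}
\int_{\Omega_j}\rho^{-4}m\,dx\asymp w_j,\qquad
\int_{\Omega_j}\frac{\rho^{4-2n}}{m}\,dx\asymp\frac1{w_j}.
\end{equation}

\begin{lem}\label{lem4}
If \eqref{hardy} holds, then either
\begin{equation}\label{dich}
\sum_{i\ge j}\frac1{V_i}\le\frac{C}{V_j}\ \text{ for all }j,\qquad\text{or}
\qquad\sum_{i\le j}\frac1{V_i}\le\frac C{V_j}\ \text{ for all }j.
\end{equation}
If $|x|^2\gamma\ge-(n-2)^2/4$ in all of $\R^n$, then $\mu\ge c\rho^{1-n/2}$ for
some $c>0$.
\end{lem}

\begin{proof}
Let $\bar\mu(r)$ be the mean of $\mu$ on $|x|=r$, and let
$y(\tau)=e^{(n-2)\tau/2}\bar\mu(e^\tau)$. Then $V_j\asymp y(j\log2)^2$.
Averaging $\Delta\mu=\gamma\mu$ and using \eqref{hardy}, we find $\vp>0$ and
$\tau_0$ such that $y''\ge\vp^2y$ for $\tau\ge\tau_0$. So $v=y'/y$ satisfies
$v'\ge\vp^2-v^2$ there. If $v>-\vp$ at some point of $[\tau_0,\infty)$, then
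$\liminf_{\tau\to\infty}v\ge\vp$, which gives the first alternative. Otherwise
$v\le-\vp$ on $[\tau_0,\infty)$, which gives the second.

Under the last hypothesis $y$ is positive and convex on $\R$ and tends to $0$ at
$-\infty$. Hence $y$ is increasing, and the lower bound follows because
$\mu(x)\asymp\bar\mu(|x|)$.
\end{proof}

\begin{lem}\label{lem5}
Let $\sigma$ be smooth and integrable, with $0\le\sigma\le C\rho^{-n}$. If
\eqref{hardy} holds, there is $u\in C^2(\R^n)$ such that
\[
-\dv(\mu^2\nabla u)=\sigma\qquad\text{and}\qquad
|u|+\rho|\nabla u|\le C\rho^{2-n}\mu^{-2}.
\]
\end{lem}

\begin{proof}
Let $u_R\in H^1_0(B_R)$ solve the equation in $B_R$. Testing with truncations
of $u_R$, as in \cite{BG}, gives
\begin{equation}\label{trunc}
\int_{\{s<u_R<s'\}}\mu^2|\nabla u_R|^2\,dx\le(s'-s)\|\sigma\|_{L^1}
\quad\text{for }s<s'.
\end{equation}
Fix $j$ and let $R>2^{j+2}$. Let $\Omega=\{1/2<|y|<4\}$ if $j\ge1$ and
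$\Omega=B_4$ if $j=0$. Put $U(y)=V_j(u_R(2^jy)-c)$, with $c$ chosen so that $0$
is a median of $U$ on $\Omega$. By \eqref{trunc},
\[
\int_{\Omega\cap\{|U|<s\}}|\nabla U|^2\,dy\le Cs\quad\text{for }s>0,
\]
where $C$ is independent of $j$ and $R$. The truncation of $U$ at $\pm s$ also
has median $0$, so the Sobolev--Poincar\'e inequality gives
$s^2|\Omega\cap\{|U|\ge s\}|^{(n-2)/n}\le Cs$. Therefore
$\|U\|_{L^1(\Omega)}\le C$.

By \eqref{grad} and the bound on $\sigma$, $U$ solves an equation
$\Delta U+B\cdot\nabla U=f$ with $|B|+|f|\le C$. Theorem \ref{thmA} then shows
that
\[
|\nabla u_R|\le C2^{-j}V_j^{-1}\quad\text{on }\Omega_j.
\]
Along a sequence $R\to\infty$, the functions $u_R-u_R(0)$ converge to a weak
solution $u$ with the same gradient bound. It is $C^2$ because $\nabla\log\mu$
is locally Lipschitz. Its oscillation on $\overline{\Omega}_j$ is at most
$C/V_j$. In the second case of \eqref{dich} it follows that $|u|\le C/V_j$ on
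$\Omega_j$. In the first case $u$ has a limit at infinity, and the same bound
holds after we subtract this limit.
\end{proof}

\begin{lem}\label{lem6}
Let $t=|X|^2/2$ and let $f\ge0$ be bounded and Lipschitz on $[0,\infty)$. Then
\[
E_\theta\big[(t-\tfrac n2)f(t)-tf'(t)\big]\ge0\quad\text{for all }\theta.
\]
\end{lem}

\begin{proof}
The law of $t$ is a Poisson mixture of gamma laws with shapes $\frac n2+j$,
$j\ge0$, and scale $1$. Under the $j$th of these laws, integration by parts shows
that the expectation equals $jEf(t)$.
\end{proof}

\begin{lem}\label{lem7}
If $n\ge16$ and $g$ is a radial $C^2$ solution of $-\Delta g\ge g^2$ in $\R^n$,
then $0\le g\le2(n-4)|x|^{-2}$.
\end{lem}

\begin{proof}
For a suitable $c=c(n)$, the Keller--Osserman barrier
$v=cR^2(R^2-|x|^2)^{-2}$ satisfies $\Delta v\le v^2$ in $B_R$. So $-g-v$ has no
positive maximum there, and letting $R\to\infty$ gives $g\ge0$.

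Let $\ell=2(n-4)$ and $y(\tau)=e^{2\tau}g(e^\tau)-\ell$. Then
\[
y''+(n-6)y'+\ell y\le-y^2\le0.
\]
Since $(n-6)^2-4\ell=n^2-20n+68>0$, the operator on the left factors as
$(\frac d{d\tau}+\lambda_1)(\frac d{d\tau}+\lambda_2)$ with $\lambda_i>0$. As
$y$ and $y'$ are bounded near $-\infty$, two integrations give $y\le0$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sec3}
In this section we prove Theorem \ref{thm4}, and with it Theorem \ref{thm1}.

\begin{proof}[Proof of Theorem \ref{thm4}]
\underline{(i)$\Rightarrow$(ii).} By Lemma \ref{lem2}, $\delta$ is generalized
Bayes. If $g\in\mathcal G$ were a nonzero solution of \eqref{ineqH}, Lemma
\ref{lem1} would give
\[
\risk(\theta,\delta)-\risk(\theta,\delta-g)=E_\theta[2Hg-g^2]
\ge E_\theta g^2>0.
\]

\noindent\underline{(ii)$\Rightarrow$(iii).} Let $\delta=\delta_\pi$, so that
$\gamma=\Delta\mu/\mu$, and suppose \eqref{test} fails. By \eqref{w},
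$\sum1/w_j<\infty$. Hence $\sigma=\rho^{4-2n}/m$ is integrable and at most
$C\rho^{-n}$. Let $u$ be given by Lemma \ref{lem5} and put $g=\vp\mu u/M$.
Since $\delta-S=\gamma-\Delta M/M$,
\[
Hg=\frac{-\Delta(Mg)+\gamma Mg}{M}=-\frac\vp m\dv(\mu^2\nabla u)
=\vp\Big(\frac{\rho^{2-n}}m\Big)^2.
\]
Also $|g|\le C\vp\rho^{2-n}/m$. The gradient bound for $u$ and the last
equation show that $g\in\mathcal G$. So for small $\vp>0$, $g$ is a nonzero
solution of \eqref{ineqH}, contrary to (ii).
\medskip

\noindent\underline{(iii)$\Rightarrow$(i).} Suppose
$\risk(\cdot,\delta-2g)\le\risk(\cdot,\delta)$. We show that $g=0$. Let
$\eta\in C_0^\infty(\R^n)$ with $0\le\eta\le1$, and put
$q(x)=E^x\eta(\theta)^4$ and $\bar\eta(x)=E^x\eta(\theta)$. Integrate the
inequality $E_\theta g^2\le E_\theta[g(\delta-L)]$ against $\eta^4\,d\pi$.
Since $E_\theta g^2$ is locally bounded, the integrals converge absolutely and
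\begin{equation}\label{blyth}
\int g^2qm\,dx\le-\int g\,\Cov^x(L,\eta^4)\,m\,dx.
\end{equation}
We have $\bar\eta^4\le q$ and
\[
\eta^4=\bar\eta^4+4\bar\eta^3(\eta-\bar\eta)
+(\eta-\bar\eta)^2(\eta^2+2\eta\bar\eta+3\bar\eta^2).
\]
So the Cauchy--Schwarz inequality gives $|\Cov^x(L,\eta^4)|\le q^{1/2}K$, where
\[
K(x)=4|\Cov^x(L,\eta)|
+6\big(E^x[(L-\delta)^2(\eta-\bar\eta)^4]\big)^{1/2}.
\]
Thus \eqref{blyth} implies
\begin{equation}\label{blyth2}
\int g^2qm\,dx\le\int K^2m\,dx.
\end{equation}

We now choose $\eta$. Fix $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and
$\chi=1$ on $B_1$. By \eqref{test} and \eqref{w}, for each $J\ge2$ there is $J'$
such that
\[
\vp:=\Big(\sum_{j=J}^{J'}\frac1{w_j}\Big)^{-1}\le\frac1J.
\]
Let $c_j=\vp/w_j$ for $J\le j\le J'$ and $c_j=0$ otherwise, and set
\[
\eta(\theta)=\sum_jc_j\chi(2^{-j}\theta),\qquad
\tilde c_j=c_{j-1}+c_j+c_{j+1}\le1.
\]
Then $\eta=1$ on $B_{2^J}$ and $|D^i\eta|\le Cc_j2^{-ij}$ on $\Omega_j$ for
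$i=1,2$.

Let $x\in\Omega_j$ and $r=2^J+|x|$. For all $\theta$ and all $p\ge1$,
\begin{align*}
|\eta(\theta)-\eta(x)|
&\le C\tilde c_j2^{-j}|\theta-x|+C_pr^{-p}|\theta-x|^p,\\
|\eta(\theta)-\eta(x)-\nabla\eta(x)\cdot(\theta-x)|
&\le C\tilde c_j4^{-j}|\theta-x|^2+C_pr^{-p}|\theta-x|^p.
\end{align*}
Indeed, if $|\theta-x|\le r/8$, the segment from $x$ to $\theta$ lies in
$B_{2^J}$ or in $\Omega_{j-1}\cup\Omega_j\cup\Omega_{j+1}$, and Taylor's formula
applies. If $|\theta-x|>r/8$, we use $0\le\eta\le1$ and
$|\nabla\eta(x)|\le C/r$.

By \eqref{cov}, the linear term $\nabla\eta(x)\cdot(\theta-x)$ contributes at
most $Cc_j4^{-j}$ to $|\Cov^x(L,\eta)|$. The other terms in $K$ are estimated
by the last two inequalities and \eqref{mom}. The result is
\[
K(x)\le C\tilde c_j4^{-j}+C_p(2^J+|x|)^{-p}\quad\text{for }x\in\Omega_j.
\]
Fix $p$ so large that $\int m\rho^{-2p}\,dx<\infty$. Then by \eqref{w},
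\[
\int K^2m\,dx\le C\sum_jc_j^2w_j+o(1)=C\vp+o(1)\to0
\quad\text{as }J\to\infty.
\]
Since $q\to1$ pointwise, \eqref{blyth2} and Fatou's lemma give $g=0$.
\end{proof}

\section{Beginning of the Proof of Theorem \ref{thm2}}\label{sec4}
From now on $M\equiv1$. Here we prove admissibility and reduce domination to a
problem in one variable, which is solved in Sections \ref{sec5} and \ref{sec6}.
Put
\[
b=\frac{n-4}2,\qquad t=\frac{|x|^2}2,\qquad s=t+A,\qquad
F(s)=\int_0^1\kappa^{b-1}e^{-\kappa s}\,d\kappa,
\]
so that $m(x)=F(s)$. For a function $v$ of $t$,
\begin{equation}\label{lap}
\Delta v=2tv''+2(b+2)v'.
\end{equation}

For $0<\kappa<1$, $e^{-\kappa t}$ is a multiple of the marginal of the centered
normal law with covariance $(\kappa^{-1}-1)I$. So $m$ is a marginal, and
$\delta^*=E^x|x-\theta|^2>0$. Since
$F^{(i)}(s)\sim(-1)^i\Gamma(b+i)s^{-b-i}$ as $s\to\infty$, we have
$m\asymp\rho^{4-n}$ and $|x|^2\Delta m/m\to-2(n-4)$. Thus \eqref{decay} and
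\eqref{test} hold, and $\delta^*$ is admissible by the last sentence of Theorem
\ref{thm1}.

Define
\[
k=-F'/F,\qquad z=e^{-s}/F.
\]
Then $k$ and $-k'$ are the mean and variance of the probability density
proportional to $\kappa^{b-1}e^{-\kappa s}$ on $(0,1)$. So $0<-k'\le1/4$, and
$k$ decreases from $b/(b+1)$ to $0$ on $[0,\infty)$. Integration by parts gives
$bF+sF'=e^{-s}$, and therefore
\begin{equation}\label{ode}
z=b-sk,\qquad z'=-z(1-k),\qquad sk'=z(1-k)-k.
\end{equation}
It follows that $F''/F=k^2-k'=((b+1)k-z)/s$. Hence $\delta^*=n-2g$ with
\begin{equation}\label{g}
g=k+z+\frac As\big((b+1)k-z\big),
\end{equation}
where the last term is absent if $A=0$. We have $g\in\mathcal G$, so by Lemma
\ref{lem1} it remains to prove that
\begin{equation}\label{goal}
E_\theta P>0\ \text{ for all }\theta,\qquad\text{where }P=-\Delta g-g^2.
\end{equation}

\section{Completion of the Proof of Theorem \ref{thm2} when $n\ge12$}
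\label{sec5}

\begin{proof}[Proof of \eqref{goal} when $n\ge12$]
Now $b\ge4$, $s=t$, and $g=k+z$. We need two formulas for $P$. By \eqref{ode},
\[
z''=-tk''-2k'=z(1-k)^2+zk'.
\]
Using this, \eqref{lap}, and \eqref{ode}, we get
\begin{align*}
\tfrac12\Delta g&=(t-1)z''+(b+2)z'+bk'\\
&=z(1-k)(t-2b-3+k+z)+(z+k)tk'\\
&=z(1-k)(t-2b-3+2k+2z)-k(z+k).
\end{align*}
Hence
\begin{equation}\label{P1}
P=k^2-2z(1-k)(t-2b-3+2k)-(5-4k)z^2.
\end{equation}
Next let $f=2g'+z=z(2k-1)+2k'$, a bounded Lipschitz function of $t$. Since
$tz'=-z(t-b+z)$,
\begin{align*}
(t-\tfrac n2)f-tf'&=-\Delta g+tz'+(t-b-2)z+2tk'\\
&=-\Delta g-z^2-2zk-2k.
\end{align*}
Hence
\begin{equation}\label{P2}
P=2k-k^2+(t-\tfrac n2)f-tf'.
\end{equation}

Apply Lemma \ref{lem6} to $f^+=\max(f,0)$. By \eqref{P2},
\[
E_\theta P\ge E_\theta\big[(2k-k^2)1_{\{f>0\}}+P\,1_{\{f\le0\}}\big].
\]
As $2k-k^2>0$, it suffices to show that $P>0$ at each $t>0$ where $f\le0$.
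Note that \eqref{ode} and $k'<0$ give
\begin{equation}\label{z1}
z<\frac{k}{1-k}.
\end{equation}

\noindent\underline{Case I.} Suppose $k\ge1/2$. Since $k\le b/(b+1)$, we have
$1-k\ge k/b$, so $-tk'\le k-zk/b=tk^2/b$. Thus $f\le0$ implies
\begin{equation}\label{z2}
z(2k-1)\le\frac{2k^2}b\le\frac{k^2}2.
\end{equation}
Substituting $t=(b-z)/k$ in \eqref{P1} gives
\[
P=k^2+2z(1-k)\Big(3-2k+b\,\frac{2k-1}k\Big)-\Big(7-4k-\frac2k\Big)z^2.
\]
Since $b\ge4$ and $7-4k-2/k\le7-4\sqrt2<3/2$,
\[
P\ge k^2+B(k)z-\tfrac32z^2,\qquad B(k)=30-26k+4k^2-\frac8k.
\]
The function $B$ is concave on $[1/2,1]$, with $B(1/2)=2$, $B(3/4)=25/12$, and
$B(1)=0$.

If $k\le3/4$, then $B(k)\ge2$ and $z\le4/3$. The bound on $z$ follows from
\eqref{z1} when $k\le4/7$, and from \eqref{z2} when $k\ge4/7$, because
$k^2/(4k-2)$ decreases on $(1/2,1]$. So $P\ge k^2$. If $k\ge3/4$, then
$B(k)\ge0$ and \eqref{z2} gives $z\le3k/4$. So $P\ge5k^2/32$.
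\medskip

\noindent\underline{Case II.} Suppose $k<1/2$, and put $y=t-2b$. Let $t_*$ be
the point where $k=1/2$, and let $z_*=z(t_*)$. By \eqref{z1} and \eqref{ode},
$z_*<1$, $t_*=2b-2z_*$, and $z'\le-z/2$ for $t\ge t_*$. Therefore $y>-2$ and
\begin{equation}\label{z3}
z\le z_*e^{-z_*}e^{-y/2}\le e^{-1-y/2}.
\end{equation}
Since $2k<1$ and $5-4k<6(1-k)$, \eqref{P1} gives
\begin{equation}\label{P3}
P>k^2-2z(1-k)(y-2+3z).
\end{equation}
The convex function $y-2+3e^{-1-y/2}$ is negative at $y=-2$ and at $y=1.4$. So
$P>0$ if $y\le1.4$.

Let $y>1.4$. Then $z<0.183$ by \eqref{z3}, and $k=(b-z)/t\ge0.954\,b/t$. We have
$F(t)=t^{-b}\Gamma(b)\Pr(Y\le t)$, where $Y$ is a gamma variable with mean and
variance $b$. By Cantelli's inequality,
\[
\Pr(Y>t)\le\frac b{b+(b+1.4)^2}\le\frac4{4+5.4^2}<0.121.
\]
Since $0.954^2\cdot0.879>0.79$ and $t^{b+2}e^{-t/2}$ is largest at $t=2b+4$,
\[
\frac z{k^2}\le\frac{t^{b+2}e^{-t}}{0.79\,b^2\Gamma(b)}
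\le\frac{\Lambda(b)}{0.79}\,e^{2-y/2},\qquad
\Lambda(b)=\frac{(2b+4)^{b+2}e^{-2b-4}}{b^2\Gamma(b)}.
\]
From $\Gamma'(b)/\Gamma(b)\ge\log b-1/b$ we get, for $b\ge4$,
\[
(\log\Lambda)'=\log(2b+4)-1-\frac2b-\frac{\Gamma'(b)}{\Gamma(b)}
\le\log2-1+\frac1b<0.
\]
So $\Lambda(b)\le\Lambda(4)=12^6e^{-12}/96<0.192$, and
$z/k^2\le\frac14e^{2-y/2}$. Now \eqref{P3} yields
\[
\frac P{k^2}>1-\frac{1-k}2\,(y-1.45)^+e^{2-y/2}.
\]
The maximum of $(y-1.45)e^{2-y/2}$ is $2e^{0.275}<8/3$, attained at $y=3.45$.
So $P>0$ if $k\ge1/4$. If $k<1/4$, then $t>4(b-z)>4b-1$ and hence $y>7$. In
that case $(y-1.45)e^{2-y/2}\le5.55e^{-3/2}<2$, and again $P>0$.
\end{proof}

\section{Completion of the Proof of Theorem \ref{thm2} when $5\le n\le11$}
\label{sec6}

\begin{proof}[Proof of \eqref{goal} when $5\le n\le11$]
Now $1/2\le b\le7/2$ and $s\ge A=40$. We show that $P>0$ everywhere. By
\eqref{g} and \eqref{ode}, $g=g_0+z\omega$, where
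\[
g_0=\frac bs+\frac{Ab(b+1)}{s^2},\qquad
\omega=1-\frac{A+1}s-\frac{A(b+1)}{s^2}.
\]
By \eqref{lap},
\[
-\Delta s^{-1}=2bs^{-2}+4As^{-3},\qquad
-\Delta s^{-2}=4(b-1)s^{-3}+12As^{-4}.
\]
So with $\xi=A/s\in(0,1]$ and $P_0=-\Delta g_0-g_0^2$,
\[
s^2P_0=b^2+2b^2(b-1)\xi+b(b+1)\big(12-b(b+1)\big)\xi^2.
\]
For $1\le b\le3$ all the coefficients are nonnegative. For $b=1/2$ and $b=7/2$
the right side is, respectively,
\[
\tfrac14-\tfrac14\xi+\tfrac{135}{16}\xi^2\qquad\text{and}\qquad
\tfrac{49}4+\tfrac{980}{16}\xi-\tfrac{945}{16}\xi^2.
\]
In every case $s^2P_0>1/5$.

It remains to estimate the effect of $z\omega$. We have
\[
z=\frac{s^be^{-s}}{\int_0^s\tau^{b-1}e^{-\tau}\,d\tau}
\le eb\,s^be^{-s}\le10s^{7/2}e^{-s}<1.
\]
Moreover $g_0$, $|\omega|$, $|\omega'|$, and $|\omega''|$ are at most $1$, while
$|z'|\le z$ and $|z''|=z|(1-k)^2+k'|\le z$. Hence
$|\Delta(z\omega)|\le(8s+22)z$ and
\[
s^2|P-P_0|\le s^2(8s+25)z\le90s^{13/2}e^{-s}
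\le90\cdot40^{13/2}e^{-40}<10^{-4}.
\]
Thus $P>0$, and Theorem \ref{thm2} is proved for all $n\ge5$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thm3}]
In formulas in this section, $\pi$ is the number and not the prior. By Poisson
summation,
\[
m(x)=\prod_{l=1}^np(x_l),\qquad
\gamma(x)=\sum_{l=1}^n\frac{p''}{p}(x_l),\qquad
p(s)=\sum_{j\in\mathbb Z}e^{-2\pi^2j^2}e^{2\pi ijs}.
\]
The function $p$ is entire, even, $1$-periodic, and positive on $\R$. So
$\gamma$ is bounded and \eqref{test} holds. Let $\delta=n+\gamma$, so that
$H=-\Delta+\gamma$ and $Hm=0$.
\medskip

\noindent\underline{Step 1: the pointwise inequality.} We use the test function
method \cite{MP}. Let $Y_l(x)=\int_0^{x_l}p^{-2}$, so that $|Y(x)|\asymp|x|$.
With $\chi$ as in Section \ref{sec3}, let $Q(y)=\chi(y/R)^4$ and
$\psi=m\,Q(Y)$. Then
\[
H\psi=-m\sum_lp(x_l)^{-4}(\partial_l^2Q)(Y).
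\]
This is supported in $R\le|Y|\le2R$, and $|H\psi|\le CR^{-2}\psi^{1/2}$. If $g$
solves \eqref{ineq}, it follows that
\[
\int g^2\psi\le\int gH\psi
\le CR^{\frac n2-2}\Big(\int_{|Y|\ge R}g^2\psi\Big)^{1/2}.
\]
Since $n\le4$, this first gives $g\in L^2(\R^n)$ and then $g=0$.
\medskip

\noindent\underline{Step 2: correctors.} For a smooth $\mathbb Z^n$-periodic
function $f$, define the smooth periodic functions
\[
T_0f(\theta)=E_\theta[f\,(\delta-L)],\qquad
T_1f(\theta)=E_\theta[(X-\theta)f\,(\delta-L)].
\]
By Lemma \ref{lem1}, $T_0f=\phi*Hf$ and $T_1f=\nabla T_0f-2\phi*\nabla f$. For
periodic $v$ we have $(\phi*v)(0)=\int_{\mathbb T}vm$, where
$\mathbb T=\R^n/\mathbb Z^n$. Since $Hm=0$ and $H\nabla m=-m\nabla\gamma$,
integration by parts gives
\begin{equation}\label{T}
T_0f(0)=0,\quad\nabla T_0f(0)=\int_{\mathbb T}fm\nabla\gamma,\quad
T_1f(0)=\int_{\mathbb T}f\,(m\nabla\gamma+2\nabla m).
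\end{equation}

The $2n$ functions $m\,\partial_l\gamma$ and $\partial_lm$ are linearly
independent. To see this, divide by $m$ and restrict to a coordinate axis. It
then suffices to show that the odd functions $(p''/p)'$ and $p'/p$ are
independent. At $s=\frac12+i\pi$ the terms $j$ and $-1-j$ of the series for $p$
cancel. So $p$ vanishes there and $p'/p$ has a nonzero residue, whereas a
derivative of a meromorphic function has none. Also $(p''/p)'\not\equiv0$,
because a positive periodic solution of $p''=cp$ is constant.

We can therefore choose $f_1,\dots,f_n$ in the span of these functions with
\[
\int_{\mathbb T}f_l\,m\nabla\gamma=0,\qquad
\int_{\mathbb T}f_l\nabla m=-\tfrac12e_l.
\]
Let $d=\operatorname{dist}(\theta,\mathbb Z^n)$. By \eqref{T},
\begin{equation}\label{fl}
\sum_{l=1}^n|T_0f_l|\le C_0d^2,\qquad|T_1f_l+e_l|\le Cd.
\end{equation}

Next let $v=\sum_l(1-e^{2\pi^2}\cos2\pi x_l)$. Then
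$\phi*v=\sum_l(1-\cos2\pi\theta_l)\ge d^2$ and
$\int_{\mathbb T}vm=(\phi*v)(0)=0$. The kernel of $H$ on $\mathbb T$ is spanned
by $m$, since $mH(mu)=-\dv(m^2\nabla u)$. So $Hf_0=v$ has a smooth periodic
solution, which we may take even. By \eqref{T}, $T_1f_0(0)=0$, and hence
\begin{equation}\label{f0}
T_0f_0\ge d^2,\qquad|T_1f_0|\le Cd.
\end{equation}

\noindent\underline{Step 3: the improvement.} For $R\ge1$ let
$\varrho=(R^2+|x|^2)^{1/2}$, $U=\varrho^{-1/2}$, and
\[
g=\sum_{l=1}^nf_l\,\partial_lU+(C_0+1)f_0\,\varrho^{-3/2}.
\]
The constants below do not depend on $R$. We have
$|\nabla U|\le\varrho^{-3/2}$ and, since $n\ge3$,
$-\Delta U\ge\frac14\varrho^{-5/2}$. If $W$ is $\partial_lU$ or
$\varrho^{-3/2}$, then $|\nabla W|\le C\varrho^{-5/2}$ and
$|D^2W|\le C\varrho^{-7/2}$. Expand $W(X)$ about $\theta$ and use
$\varrho(\theta)\le\varrho(x)(1+|x-\theta|)$. For $0\le l\le n$ this gives
\[
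E_\theta[f_lW(\delta-L)]=W\,T_0f_l+\nabla W\cdot T_1f_l+O(\varrho^{-7/2}),
\]
with the right side evaluated at $\theta$. By \eqref{fl} and \eqref{f0},
\begin{align*}
E_\theta[g(\delta-L)]
&\ge d^2\varrho^{-3/2}-\Delta U-Cd\varrho^{-5/2}-C\varrho^{-7/2}\\
&\ge\tfrac14\varrho^{-5/2}-C\varrho^{-7/2}.
\end{align*}
On the other hand, $E_\theta g^2\le C\varrho^{-3}$. Since $\varrho\ge R$, Lemma
\ref{lem1} shows that $\delta-2g$ dominates $\delta$ when $R$ is large.
\end{proof}

\appendix
\section{Interior estimates}\label{secA}
The following statement combines \cite[Theorems 8.20, 9.11, and 9.20]{GT} with
the Sobolev embedding theorem.

\begin{thm}\label{thmA}
Let $\Omega\subset\R^n$ be a bounded domain and let $K\subset\Omega$ be compact.
Suppose $v$ has a locally Lipschitz gradient and satisfies
$\Delta v+B\cdot\nabla v+cv=f$ almost everywhere in $\Omega$, where
$|B|+|c|\le\lambda$. Then there is $C=C(n,\lambda,\Omega,K)$ such that
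\[
\sup_K(|v|+|\nabla v|)
\le C\big(\|v\|_{L^1(\Omega)}+\|f\|_{L^\infty(\Omega)}\big).
\]
If in addition $v\ge0$ and $f=0$, then $\sup_Kv\le C\inf_Kv$.
\end{thm}

\end{document}
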